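\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Physically Universal Turing Machines\\ on the Line and in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a one-dimensional reversible Turing machine that is efficiently physically universal and mixing of all finite orders, with a moving head as well as with a moving tape. This proves a conjecture of Salo and T\"orm\"a. The machine is classical, and its hypothesis on the set of inputs is the weakest possible. We also obtain efficiently physically universal machines over the binary alphabet in every dimension.
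\end{abstract}

\section{Introduction}

When the states of a dynamical system describe the contents of a space, one can ask how much control the surroundings of a region have over the region. Topological transitivity says that any content can be turned into any other, by surroundings chosen for that pair. Physical universality, introduced by Janzing~\cite{Ja10}, asks for much more: given a function on the contents, one choice of surroundings should apply it, in a fixed time, to whatever the region holds. The input is arbitrary, so it may contain machinery that interferes with the attempt to read it.

Physically universal cellular automata were found by Schaeffer in two dimensions~\cite{Sc15}, and by Salo and T\"orm\"a in one~\cite{SaTo17}. In~\cite{SaTo23}, Salo and T\"orm\"a carried the notion over to Turing machines, seen as dynamical systems in the two models of K\r{u}rka~\cite{Ku97}. Their main theorem gives a two-dimensional binary machine that is efficiently physically universal in both models. Its head is steered around the input and sent into it along chosen rows and columns. They conjectured that a reversible machine on the line can be physically universal in both models and topologically mixing. Transitive machines on the line are known~\cite{CaOlTo17,GaOlTo15}, and mixing properties are studied in~\cite{To22}. We know of no earlier one-dimensional machine that is physically universal, or mixing with a moving head.

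We prove the conjecture, with polynomial time bounds and mixing of all finite orders. We then extend the main theorem of~\cite{SaTo23} to every dimension, keeping the binary alphabet. We also answer two further questions from the last section of the arXiv version of~\cite{SaTo23}. There is a machine that is physically universal from context-separable patterns, and there is one that is efficiently physically universal with a moving tape but not with a moving head.

On a line the head cannot walk around the input. Every trip between the two sides passes through it, and it may turn the head back at any point. Our main idea is to make the route of the head irrelevant. We build a machine whose tape is a space-like cut through a spacetime diagram of a reversible cellular automaton. The head pushes the cut forward one site at a time, and the diagram does not depend on the order in which this happens. We can then design the diagram geometrically.

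Several ingredients are borrowed. Particles of several speeds, the diffusion argument, and the planning of collisions so that no unwanted ones occur come from~\cite{Sc15,SaTo17}. Recovering the input by backward simulation, and breaking a parity obstruction with a waiting state, come from~\cite{SaTo23}. Section~\ref{sec:Sim} is in the spirit of crossing sequences~\cite{He65} and of the least action principle for abelian networks~\cite{BoLe16}. No theorem from these papers is needed in the proofs.

\section{Preliminaries}

A $d$-dimensional Turing machine $M$ has a finite state set $Q$ and a tape $\Z^d$ over a finite alphabet $\Sigma$ with a symbol $0$. In one step the head reads a fixed finite neighborhood of its position, rewrites it, changes state and makes a bounded move. In the \emph{moving head model}, a configuration is a tape with at most one head, and headless configurations are fixed. In the \emph{moving tape model}, the head stays at the origin and the tape is shifted. Both spaces have the product topology. The machine is \emph{reversible} if its step is a bijection. A one-dimensional reversible machine is \emph{classical} if a step applies a permutation of $Q\times\Sigma$ to the state and the scanned symbol, and then moves by $-1$, $0$ or $1$ as a function of the new state.

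A \emph{pattern} on $D=[0,m-1]^d$ is the restriction of a configuration to $D$. A \emph{context} is an element of $\Sigma^{\Z^d\setminus D}$. We write $P\sqcup x$ for the configuration formed by a pattern $P$ and a context $x$.

The machine is \emph{mixing of all finite orders} if for all nonempty open sets $U_0,\dots,U_r$ there is an $n$ such that $\bigcap_i M^{-t_i}U_i\neq\emptyset$ whenever $t_0=0$ and all gaps $t_i-t_{i-1}$ are at least $n$. The case $r=1$ is topological mixing.

\section{Physical Universality in Turing Machines}

Let $\A$ be a set of patterns on $D$ that contain the head. Let $g$ map $\A$ to patterns on $D$, with or without a head. A context $x$ \emph{implements $g$ in time $t$} if
\[ M^t(P\sqcup x)|_D=g(P)\qquad\text{for all }P\in\A. \]
The \emph{complexity} $C(g)$ is $m$ plus the size of a smallest Boolean circuit that decides membership in $\A$ and computes $g$ on $\A$. A context $x$ \emph{separates} $\A$ if the configurations $P\sqcup x$, $P\in\A$, have pairwise disjoint orbits.

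\begin{definition}[\cite{SaTo23}]
A machine is \emph{physically universal} if $g$ can be implemented whenever the all-$0$ context separates $\A$. It is \emph{efficiently} so if the time can be bounded by a polynomial in $C(g)$. It is physically universal \emph{from context-separable patterns} if it suffices that some context separates $\A$.
\end{definition}

In the moving tape model the definition is the same, with all heads at the origin. Separation in that model implies separation in the moving head model. Also, an implementation with a moving head is one with a moving tape when all inputs and outputs have the head at the origin. So universality with a moving head implies universality with a moving tape, and the same holds for mixing. We use a moving head unless we say otherwise.

For a classical machine, say that $P$ \emph{leads to} $P'$ if the machine goes from $P$ to $P'$ without its head leaving $D$. This does not depend on the context. Suppose that $P\in\A$ leads to a different $P'\in\A$ in $j$ steps. Then the constant function with value $P$ cannot be implemented, since $j$ steps after showing $P$ the region shows $P'$. Our main result says that for a suitable machine this is the only obstruction.

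\begin{theorem}\label{thm:Main}
There exist a one-dimensional classical reversible Turing machine $M$ and a polynomial $p$ with the following property. If no member of $\A$ leads to another member, then for every $g$ and every $t\geq p(C(g))$, some context implements $g$ in time $t$. In particular, $M$ is efficiently physically universal from context-separable patterns in both models. It is also mixing of all finite orders in both models.
\end{theorem}

In Section~\ref{sec:Mod} we modify $M$ to obtain the following results.

\begin{theorem}\label{thm:Binary}
For every $d\geq1$ there exists a $d$-dimensional reversible Turing machine over $\{0,1\}$ that is efficiently physically universal and mixing of all finite orders, in both models.
\end{theorem}

\begin{theorem}\label{thm:Tape}
There exists a one-dimensional classical reversible Turing machine that is efficiently physically universal in the moving tape model, and not physically universal in the moving head model.
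\end{theorem}

\section{Simulation of Cellular Automata by Turing Machines}\label{sec:Sim}

A \emph{gate} is a permutation $G$ of $W\times W\times\{\pm1\}\times S$, where $W$ and $S$ are sets. We write its arguments as $(a_+,a_-,\theta,s)$ and call $\theta$ the \emph{sign}. A gate defines a machine $\bar M$ with states $\{\pm1\}\times W$ and symbols $\{\pm1\}\times W\times S$. In state $(\epsilon,a)$, on the symbol $(\theta,b,s)$, it acts as follows.
\begin{itemize}
\item If $\epsilon=\theta$, the new state is $(\epsilon,b)$ and the new symbol is $(\theta,a,s)$.
\item If $\epsilon=-\theta$, put $a_\epsilon=a$, $a_\theta=b$ and $(a'_+,a'_-,\theta',s')=G(a_+,a_-,\theta,s)$. The new state is $(-\theta',a'_{-\theta'})$ and the new symbol is $(\theta',a'_{\theta'},s')$.
\end{itemize}
The head then moves by its \emph{direction}, the first component of its new state. Each rule permutes the pairs to which it applies, so $\bar M$ is classical and reversible when $W$ and $S$ are finite. The head reverses exactly when $G$ changes a sign.

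\begin{lemma}\label{lem:Charge}
If $P\sqcup x$ and $P'\sqcup x$ are on the same orbit of $\bar M$, for patterns $P,P'$ containing the head, then one of the patterns leads to the other.
\end{lemma}

\begin{proof}
Both rules preserve $\epsilon+\theta$. So every completed excursion to the right of $D$ raises the sum of the signs there by $2$, and every excursion to the left lowers the sum there by $2$. Once the head has left $D$, it can therefore never be in $D$ with the context restored.
\end{proof}

A \emph{site} is a pair $(v,\tau)\in\Z^2$ with $v\equiv\tau\pmod2$. We call $v$ its \emph{column} and $\tau$ its \emph{time}. At each site start two \emph{wires}, of directions $\epsilon=\pm1$, ending at $(v+\epsilon,\tau+1)$, and a \emph{post}, ending at $(v,\tau+2)$. An \emph{edge} is a pair of adjacent columns. It has one wire for each end time. A \emph{diagram} labels the wires by $W$ and the posts by $\{\pm1\}\times S$, so that at every site $G$ maps the incoming labels to the outgoing ones. This is a spacetime diagram of a partitioned cellular automaton.

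A \emph{front} is a function $f:\Z\to\Z$ with $f(v)\equiv v\pmod 2$ and $|f(v+1)-f(v)|=1$. It divides the sites into the \emph{past}, where $\tau<f(v)$, and the \emph{future}. It cuts one post in each column and one wire on each edge. The cut wire on $\{v,v+1\}$ has direction $f(v)-f(v+1)$.

Fix a diagram and a wire $w$. Of the two edges at a column, call \emph{outer} the one farther from the edge of $w$. There is a unique front $f_w$ that cuts $w$ and satisfies the following condition: in every column, the sign of the cut post equals the direction of the cut wire on the outer edge. Indeed, $w$ determines $f_w$ on its two columns, and each value determines the next one outward.

We read a configuration $c(w)$ off this front. Cell $v$ holds the labels of the cut post and the outer cut wire of column $v$. The head is in the column where $w$ ends, and its state consists of the direction and the label of $w$. For an edge $e$, let $n_w(e)$ be the end time of the cut wire on $e$, reduced by $1$ if this wire is not $w$ and points away from the edge of $w$.

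\begin{lemma}\label{lem:Run}
Let $w$ and $u$ be wires of a diagram.
\begin{enumerate}
\item Let $e$ be the edge that the head crosses in the step from $c(w)$. There is a wire $w'$ on $e$ with $\bar M(c(w))=c(w')$ and $n_{w'}=n_w+1_e$.
\item Either $n_w\leq n_u$ on all edges or $n_u\leq n_w$ on all edges, and $n_w=n_u$ only if $w=u$.
\end{enumerate}
\end{lemma}

In the first case we say that the head \emph{carries} $w'$.

\begin{proof}
(1) Let $w$ have direction $\epsilon$ and end at $(v,\tau)$, and let $\theta$ be the sign of the post ending there. If $\theta=\epsilon$, let $w'$ be the outer cut wire of column $v$. It points away from $v$. The front $f_w$ also satisfies the condition defining $f_{w'}$, with $w$ now the outer wire of $v$. This is the first rule of $\bar M$, and only the value of $n$ on the edge of $w'$ changes.

If $\theta=-\epsilon$, both cut wires at $v$ end at $(v,\tau)$. Raise the front by $2$ at $v$, so that it cuts the outputs of this site. We say that the head \emph{executes} the site. Let $\theta'$ be the new sign and $w'$ the output wire of direction $-\theta'$. The other output wire has direction $\theta'$, so the new front is $f_{w'}$. This is the second rule. Both edges at $v$ had value $\tau$. The edge of $w'$ now has $\tau+1$, and the other still has $\tau$.

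(2) Fix a column $v$, let $\tau=f_w(v)$, and let $(l,r)$ be the values of $n_w$ on its left and right edges. If the post ending at $(v,\tau)$ has sign $+1$, the definitions give
\[
\begin{array}{c|cccc}
\text{head}&\text{left of }v&\text{at }v,\ \epsilon=+1&\text{right of }v&\text{at }v,\ \epsilon=-1\\\hline
(l,r)&(\tau-1,\tau-2)&(\tau,\tau-2)&(\tau,\tau-1)&(\tau,\tau)
\end{array}
\]
For sign $-1$ the table is mirrored. As $\tau$ runs through the column, these pairs are distinct and form a chain in the coordinatewise order. Hence $n_w$ determines $w$, and $n_w-n_u$ cannot have opposite signs on adjacent edges.

Suppose that $n_w(e)=n_u(e)$. The parity of this number shows on which side of $e$ the head is. Say that both heads are to the right. For a column to the left of $e$, the value $r=\tau-1$ determines $\tau$, hence the sign, hence $l$. So $n_w=n_u$ on all edges to the left of $e$. Thus if $n_w-n_u$ vanishes on an edge, it vanishes on one whole side of that edge. It follows that it cannot take both signs.
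\end{proof}

\begin{corollary}\label{cor:Reach}
Suppose that $n_w(e)<n_u(e)$ for some edge. Then the run from $c(w)$ crosses no edge $e$ more than $n_u(e)-n_w(e)$ times before it carries $u$. In particular, it either carries $u$ or visits infinitely many cells.
\end{corollary}

\begin{proof}
Along the run, $n$ grows one unit at a time and stays comparable with $n_u$. It cannot cease to be at most $n_u$ without first being equal to it.
\end{proof}

Conversely, take a configuration with a head whose signs alternate outside a finite interval. Its signs and direction define a bounded front, up to adding an even constant, and its contents label the cut wires and posts. Since $G$ is a permutation, these labels extend uniquely to the future and to the past. So the configuration is $c(w)$ for a wire of a diagram, which we call \emph{its diagram}.

\section{The Machine}

Let $A=\{0,1\}^5$, with zero element $0$. Give the following names to $20$ distinct nonzero elements of $A$:
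\[ \sy e,\ \sy{swap},\ \sy c_0,\ \sy c_1,\ \sy h,\ \sy{turn},\ \sy{wait},\ \sy{and},\ \sy{get}_i,\ \sy{put}_i\quad(0\leq i\leq5). \]
The symbol $\sy e$ enables operations, and $\sy c_\alpha$ is a \emph{cursor} holding the bit $\alpha$. We define a permutation $F$ of the tuples $(x_1,x_{-1},x_3,x_{-3},s,\theta)\in A^5\times\{\pm1\}$. Write $z_0$ for $\theta$ coded as a bit, and $z_1,\dots,z_5$ for the bits of $s$. For $k\in\{\pm1,\pm3\}$ put $k^*=3/k$. The map $F$ is the composition, in some fixed order, of five involutions.
\begin{itemize}
\item For each $k\in\{\pm1,\pm3\}$: if $x_k=\sy{swap}$ and $x_{-k}=\sy e$, exchange $x_{k^*}$ and $s$.
\item If $x_{-1}=\sy e$, obey $x_1$ if it is one of the following \emph{instructions}. The instruction $\sy{turn}$ exchanges $x_3$ and $x_{-3}$, and $\sy{wait}$ applies the transposition $(\sy c_1\ \sy h)$ to $x_3$. The others act only if $x_3=\sy c_\alpha$. Then, modulo $2$, $\sy{get}_i$ adds $z_i$ to $\alpha$, $\sy{and}$ adds $z_1z_2$ to $\alpha$, and $\sy{put}_i$ adds $\alpha$ to $z_i$.
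\end{itemize}

The gate $G$ has $W=A^2$ and $S=A^3$. A wire of direction $\pm1$ holds a pair $(x_{\pm1},y_\pm)$, and a post holds $(\theta,s,x_3,x_{-3})$. The gate applies $F$, and then exchanges $x_3$ with $y_+$ and $x_{-3}$ with $y_-$. Thus the symbol $x_k$ that leaves $F$ at $(v,\tau)$ next enters $F$ at $(v+\sgn k,\tau+|k|)$. For $|k|=3$ it travels along one wire and one post.

We therefore view a diagram as having five \emph{tracks}. Put
\[ \lambda_k(v,\tau)=\tau-kv\quad(k\in\{\pm1,\pm3\}),\qquad\lambda_0(v,\tau)=v. \]
A \emph{$k$-line} is a level set of $\lambda_k$, and its \emph{intercept} is the value of $\lambda_k$ on it. The symbols $x_k$ travel on $k$-lines, whose intercepts are even, and the symbols $s$ travel on $0$-lines. Each line crosses a bounded front once. The configuration read off the front lists the symbols at these crossings, together with the signs. The signs of all columns at a given time form the \emph{environment}. Together with track $0$ they form the \emph{memory}.

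A site is \emph{active} if $F$ changes its argument there. In that case one of the five involutions moves the argument, and one moves the value. This gives the following fact.

\begin{lemma}\label{lem:Active}
At an active site, at least three tracks have nonzero incoming symbols, among them a positive track and a negative track. The same holds for the outgoing symbols.
\end{lemma}

Let $\bar M$ be the machine of $G$. Its head moves at every step, which creates a parity obstruction. Call a wire, or a state of $\bar M$, \emph{heavy} if its $y$-component is $\sy h$. We obtain $M$ by adding a \emph{waiting state} $q^\circ$ for each heavy state $q$. Where $\bar M$ would enter $q$, the machine $M$ makes the same move but enters $q^\circ$. Its next step only changes $q^\circ$ to $q$. So $M$ is classical and reversible, and it follows $\bar M$ with one extra step for each heavy wire carried. Lemma~\ref{lem:Charge} holds for $M$ as well.

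\section{Scatterings}

We measure distances in the norm $|\tau|+3|v|$, which bounds every $|\lambda_k|$. The \emph{$k$-beam} of radius $\rho$ at a site $q$ consists of the $k$-lines with $|\lambda_k-\lambda_k(q)|\leq\rho$.

\begin{definition}
A diagram is a \emph{scattering} of radius $\rho$ at $q$ if all active sites are within distance $\rho$ of $q$, and all nonzero symbols lie in the five beams of radius $\rho$ at $q$.
\end{definition}

In a scattering, every line has an \emph{incoming} symbol in the far past and an \emph{outgoing} symbol in the far future. The same goes for the environment.

The \emph{background} is the tape in which cell $v$ has sign $(-1)^v$ and all track symbols are $0$. Let $c$ equal the background outside a finite interval that contains the head. We normalize its diagram so that the front has height $0$ at the even columns far to the left. The height at the even columns far to the right is the \emph{offset} of $c$. Flipping one sign changes the offset by $\pm2$, according to the direction of the flip.

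\begin{lemma}\label{lem:Diffusion}
If $c$ equals the background outside $[-n,n]$ and has its head in $[-n,n]$, then its diagram is a scattering of radius $O(n)$ at the origin.
\end{lemma}

\begin{proof}
The front has height $O(n)$, and it cuts nonzero symbols only at distance $O(n)$ from the origin. Consider a future site that receives a nonzero symbol on a positive track. Either this symbol has just crossed the front, or it comes from a future site. By Lemma~\ref{lem:Active}, that site also received a nonzero symbol on a positive track. The function $\lambda_3$ does not increase along positive tracks, so by induction $\lambda_3\leq O(n)$ at all such sites.

Symmetrically, $\lambda_{-3}\leq O(n)$ at the future sites that receive a nonzero symbol on a negative track. An active future site thus has $\tau+3|v|\leq O(n)$ and $\tau\geq-O(n)$. The past is handled in the same way. Finally, a line with no active site carries a constant symbol, namely the one it has at the front.
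\end{proof}

We build large diagrams from scatterings placed far apart. Given sites $p_0,\dots,p_n$, draw through each of them the five real lines on which some $\lambda_k$ is constant. The sites are in \emph{general position} if their times are distinct and no point other than the $p_i$ lies on three of these lines.

\begin{lemma}\label{lem:General}
Let $u_1,\dots,u_n$ be sites with positive times. There are positive integers $a_i$ such that the sites $p_0=0$ and $p_i=a_iu_i$ have increasing times, are in general position, and share only lines that pass through the origin.
\end{lemma}

\begin{proof}
A line through $p_i$ that misses the origin has as its intercept a nonzero multiple of $a_i$. So if it contains another $p_j$, then the $a_i$ satisfy a nontrivial linear equation. The intercepts of three concurrent lines satisfy a linear relation with nonzero coefficients. If their common point is not one of the $p_i$, then no two of the lines pass through the same $p_i$. At least two of them miss the origin, and the equation is again nontrivial. The open cone of choices with increasing times contains an integer point outside these finitely many hyperplanes.
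\end{proof}

\begin{lemma}[Gluing]\label{lem:Glue}
Let $p_0,\dots,p_n$ be in general position, with increasing times. For every large enough integer $K$ and every integer $\rho\geq1$, the following holds. Let $X_i$ be a scattering of radius $\rho$ at $K\rho p_i$. Suppose that
\begin{enumerate}
\item the outgoing environment of $X_i$ is the incoming environment of $X_{i+1}$;
\item if $p_i$ and $p_j$, $i<j$, are consecutive on a $k$-line, then the outgoing symbols of $X_i$ on track $k$ are the incoming symbols of $X_j$.
\end{enumerate}
Then there is a scattering of radius $O(K\rho)$ at the origin in which the environment changes as in $X_0,\dots,X_n$ in turn, and each line behaves in turn as in those $X_i$ whose beams contain it.
\end{lemma}

\begin{proof}
For large $K$, two beams of the same track are equal or disjoint, and the balls of radius $\rho$ around the centers occupy disjoint time intervals. So the labelling is well defined, with $0$ on all lines outside the beams. We check the rule at a site $z$.

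If $z$ lies in at most two beams, then it is in none of the balls. Its incoming and outgoing labels agree, and at most two of its tracks are nonzero. The rule holds by Lemma~\ref{lem:Active}.

If $z$ lies in three beams, then it is within $O(\rho)$ of their three axes, with a constant independent of $K$. Three nonconcurrent axes have no common point at distance $o(K\rho)$ from all of them. So for large $K$ the axes are concurrent, they meet at a center $K\rho p_i$, and $z$ is within $O(\rho)$ of it. The other centers, and the axes that miss this one, are at distance $\Omega(K\rho)$. Hence the labels at $z$ are those of $X_i$.
\end{proof}

\section{Gadgets}

We describe the first three gadgets at the origin. In use they are translated. Unspecified incoming symbols on the four moving tracks are $0$. The gadgets must tolerate small shifts of their lines, because the offset of the input is not known in advance. To \emph{shift} a set of lines is to add the same even number to their intercepts.

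\begin{lemma}[Exchange]\label{lem:Exchange}
Let $k\in\{\pm1,\pm3\}$. Put $\sy{swap}$ on the $k^*$-line of intercept $0$, and put $\sy e$ on the $(-k^*)$-beam of radius $8\rho$. Shift each of these by at most $\rho$, and let $c'$ be the resulting intercept of the $\sy{swap}$ line. Give arbitrary incoming symbols to the $k$-lines of intercept $c$ with $|c|\leq\rho$, and to the columns $(c-c')/(k^*-k)$. Then, in any environment, we obtain a scattering of radius $O(\rho)$. It exchanges the symbol of each such line with that of the corresponding column, and changes nothing else.
\end{lemma}

\begin{proof}
Track $-k$ is empty, track $-k^*$ holds only $\sy e$, and track $k^*$ holds only $\sy{swap}$. So the only involution that can act is the one exchanging $x_k$ and $s$, and it acts only on the $\sy{swap}$ line. Since $k^*-k=\pm2$, this line meets the $k$-line of intercept $c$ at a site, in the column $v=(c-c')/(k^*-k)$. There $|v|\leq\rho$ and $|\lambda_{-k^*}|=|c'+2k^*v|\leq7\rho$, so $\sy e$ is present.
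\end{proof}

The \emph{clock} has $\sy{put}_1$ on the $1$-line of intercept $0$, $\sy e$ on the $(-1)$-line of intercept $c$, and $\sy c_1$ on the $3$-beam of radius $2\rho$. Here $|c|\leq\rho$, and the beam may be shifted by at most $\rho$. Its only active site is $(c/2,c/2)$. So it records $c$ by writing a bit in column $c/2$.

A \emph{routine} on $[-V,V]$ is a sequence of operations on the memory of these columns and on a bit $\alpha$, which is initially $1$. An operation is either a \emph{pause}, or an instruction other than $\sy{turn}$ and $\sy{wait}$ applied at a specified column.

\begin{lemma}[Cursor]\label{lem:Cursor}
A routine of length $n$ on $[-V,V]$ is carried out by a scattering of radius $O(nV)$. Its incoming symbols on the moving tracks do not depend on the memory. They lie on tracks $1$, $3$ and $-1$, and those on track $-1$ may be shifted by at most $V$. The scattering has one heavy wire for each pause made with $\alpha=1$, and no others.
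\end{lemma}

\begin{proof}
Send in one cursor $\sy c_1$ on track $3$. We plan a walk for it, in which it moves right on track $3$, moves left on track $-3$, and changes track by $\sy{turn}$. To apply an instruction at column $v$, the cursor walks to the left of $v$, turns, and receives the instruction on reaching $v$. A pause consists of $\sy{wait}$ at two consecutive sites on track $3$. If $\alpha=1$, it makes exactly one wire heavy. The walk has $O(nV)$ steps.

The function $\lambda_1$ grows by $2$ or $4$ at each step of the cursor, including those before and after the planned walk. So every $1$-line meets its path at most once. Put each instruction on the $1$-line through the site where it is needed. Put $\sy e$ on a $(-1)$-beam wide enough to cover the planned walk after any allowed shift. No moving track holds $\sy{swap}$, and instructions do nothing where $x_3=x_{-3}=0$. Hence no other site is active.
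\end{proof}

Routines can evaluate circuits, using \emph{fresh} columns, that is, columns with $s=0$. First store the initial bit $\alpha=1$ in a fresh column, and use that copy to clear $\alpha$. The sequence get, put, get now adds any memory bit to any other. After copying two bits into a fresh column, $\sy{and}$ gives their product. Likewise, any operation can be performed with $\alpha$ equal to a computed bit.

So if a circuit computes a new content for some columns from the old one, then a routine of polynomial length can install it by adding the difference. It can also produce a computed, polynomially bounded number of heavy wires. It leaves garbage on track $0$ of the fresh columns, and does not change their signs.

The last gadget keeps the head from running away, and gives us control of the time.

\begin{lemma}[Mirrors]\label{lem:Mirror}
Let $X$ be a diagram in which, for $|\tau|\leq H$ and $|v|\geq B$, all track symbols are $0$ and the signs are those of the background. Let $w_0,\dots,w_r$ be wires in $|v|<B$ with $|f_{w_i}|\leq H/2$. Suppose that $n_{w_i}-n_{w_{i-1}}=2N_i\geq4$ on both edges leaving $[-B,B]$. Let each $\sigma_i$ be at least a certain bound $O(H^3)$, and lie in a certain residue class modulo $4$ that depends only on $B$ and $N_i$.

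Then $c(w_0)$ can be changed outside $[-B,B]$ so that the following hold. On $[-B,B]$ the run follows $X$, and it carries $w_1,\dots,w_r$ in turn. Between $w_{i-1}$ and $w_i$ it spends exactly $\sigma_i$ steps crossing edges not contained in $[-B,B]$. The new cells depend only on $B$, $H$, the $N_i$ and the $\sigma_i$.
\end{lemma}

\begin{proof}
A \emph{mirror} at a site consists of $\sy{put}_0$, $\sy e$ and $\sy c_1$ on the lines of tracks $1$, $-1$ and $3$ through it. It flips the sign at that site. Within the strip $|\tau|\leq H$, its lines stay within $2H$ columns of it. Add to $X$ mirrors in the strip and in the future of $f_{w_0}$, more than $4H$ columns apart and more than $2H$ columns from $[-B,B]$. Flip the signs above them. The new labelling obeys the rule throughout the strip. So there it agrees with the diagram of the configuration that we read off $f_{w_0}$.

Let $N=\sum_iN_i\leq H/2$. On the right, choose odd columns $v_1,\dots,v_N$, and put the $j$th mirror at time
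\[ f_{w_0}(v_j)+2\,|\{i<j: v_i>v_j\}|. \]
This is at most $H/2$. As long as a column has sign $-1$, the head executes one of its sites on each arrival from the left, and none on an arrival from the right. Outside $[-B,B]$ the head reverses only at mirrors. By induction, the $j$th excursion to the right passes every $v_i<v_j$ and turns at $v_j$. It takes $2(v_j-B)$ steps and carries no heavy wire. Do the same on the left with even columns. Mirrors are placed relative to the front, so the new cells do not depend on its height.

By Corollary~\ref{cor:Reach}, the head makes at most $N$ excursions on each side before it carries $w_r$. So it is confined, and it carries $w_1,\dots,w_r$ in turn, with $N_i$ excursions on each side between $w_{i-1}$ and $w_i$.

It remains to choose the columns. For each $i$, set aside two of the $N_i$ right mirrors, and fix all the others within $O(H^2)$ columns of $[-B,B]$. Prescribing $\sigma_i$ then means prescribing the sum of two odd columns, which is possible in one residue class modulo $4$. Choose these pairs one after another. The spacing conditions exclude only $O(H^2)$ choices, so a choice exists once $\sigma_i$ exceeds a bound $O(H^3)$.
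\end{proof}

\section{Physical Universality}\label{sec:PU}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:Main}]
For $P\in\A$, let $c_P$ be $P$ extended by the background, with a waiting state $q^\circ$ replaced by $q$. Let $o_P$ be its offset. Obtain $c'_P$ from $g(P)$ in the same way, with two changes. If $g(P)$ has no head, put one on cell $-1$. Then flip $O(m)$ signs in the $O(m)$ cells to the right of $D$, so that the offset is again $o_P$.

Let $X_P$ and $X'_P$ be the diagrams, with $c_P=c(w_P)$ and $c'_P=c(w'_P)$. By Lemma~\ref{lem:Diffusion}, they are scatterings of a common radius $\rho=O(m)$. We take $\rho$ so large that it bounds the heights of both fronts, and that its ball contains the parts of the fronts above the cells that are not background.

We call $f_{w_P}$ the \emph{initial front}. We will add gadgets in its future. Their incoming lines on the moving tracks are the \emph{program}, and are chosen independently of $P$, with one exception. A line that crosses the initial front to the right of $D$ is shifted by $o_P$, just as the front is there. With this convention, the program puts the same symbols in the same cells for every $P$. A $k$-line of large intercept $c$ crosses on the right exactly when $c/k<0$.

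\medskip\noindent\emph{Reading.}
Apply Lemma~\ref{lem:General} to the four vectors $(\sgn k,|k|)$ and the vector $(2,4)$. The first four sites lie on the $k$-lines through the origin, and no other lines are shared. We glue $X_P$ at the origin, an exchange for each moving track $k$ at the site on that track, and a clock at the last site. The gadgets have incoming symbols $0$ on track $0$, and their environment is the outgoing one of $X_P$.

Each program beam misses the origin, so for large $K$ it is shifted as a whole or not at all. The $1$-line of the clock is not shifted, and its $(-1)$-line is. We obtain a scattering $Y_P$ of radius $\rho_1=O(m)$. All outgoing symbols of $X_P$ end up in its memory, and only the program remains on the moving tracks.

We claim that $P$ can be computed from the outgoing memory of $Y_P$ by a circuit of size polynomial in $C(g)$. The clock gives $o_P$, hence the intercepts of the $\sy{swap}$ lines, hence all outgoing symbols of $X_P$. The outgoing signs are also known. Applying $F^{-1}$ site by site, we recover the diagram $X_P$ in any ball of radius $O(m)$.

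The values of $n_{w_P}$ on the two edges leaving $D$ are determined by $o_P$. List the $O(m^2)$ wires $u$ that end in $D$ and for which $n_u$ has these two values. The wire $w_P$ is on the list. By Lemma~\ref{lem:Run} and Corollary~\ref{cor:Reach}, for any two wires on the list, one of the patterns $c(u)|_D$ leads to the other. So by hypothesis, $P$ is the only member of $\A$ among these patterns and their waiting versions. Membership tests find it, which proves the claim.

\medskip\noindent\emph{Writing.}
Apply Lemma~\ref{lem:General} to the four vectors $(\sgn k,|k|)$ and negate the sites, which preserves general position. Glue four exchanges at these sites, in the past, with $X'_P$ at the origin. This time the exchanges take the incoming symbols of $X'_P$ out of the memory and put them on the moving tracks. We shift the program lines of the negative tracks by $o_P$.

Enlarging $\rho_1=O(m)$ if necessary, we obtain a scattering $Y'_P$ of radius $\rho_1$. Its incoming symbols on the moving tracks are just the program. Its incoming memory can be computed from $P$, by running $X'_P$ backward. In both $Y_P$ and $Y'_P$, the memory outside $[-\rho_1,\rho_1]$ is that of the background.

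\medskip\noindent\emph{Computing.}
Let $\eta(P)$ be the sum of the following terms:
\begin{enumerate}
\item $\sum_e(n_{w'_P}(e)-n_{w_P}(e))$, a finite sum because the offsets agree;
\item the number of heavy wires of $Y_P$ with end time greater than the value of $n_{w_P}$ on their edge;
\item the number of heavy wires of $Y'_P$ with end time at most the value of $n_{w'_P}$ on their edge;
\item $+1$ if $P$ has a waiting state, and $-1$ if $g(P)$ has one.
\end{enumerate}
The program contains no $\sy h$, so the wires counted here lie within distance $O(m)$ of the origin. Thus $\eta(P)=O(m^2)$, and it can be computed from $P$. Choose $\kappa=O(m^2)$ with $\kappa\geq|\eta(P)|$ for all $P$.

Take a routine that computes $P$ from the outgoing memory of $Y_P$, replaces the memory in $[-\rho_1,\rho_1]$ by the incoming memory of $Y'_P$, and produces $\kappa-\eta(P)$ heavy wires. It leaves garbage on track $0$ outside $[-\rho_1,\rho_1]$. Add this garbage to $Y'_P$. The result is still a diagram by Lemma~\ref{lem:Active}, since a site with $|v|>\rho_1$ lies in at most one beam of a moving track.

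Now $Y_P$, the scattering of the routine and $Y'_P$ have a common radius that is polynomial in $C(g)$. Fix one that works for each of $\kappa,\dots,\kappa+3$. Use Lemma~\ref{lem:General} with $u_1=u_2=(0,2)$, and glue the three scatterings, in this order, at sites $(0,0)$, $(0,T')$ and $(0,T)$. The number $T$ is even and polynomial in $C(g)$. The program lines of the last two scatterings have large positive intercepts. So exactly those on negative tracks are shifted, as we assumed for $Y'_P$ and as Lemma~\ref{lem:Cursor} allows.

In the glued diagram, $c(w_P)$ equals $c_P$ on $D$, and its context does not depend on $P$. Let $w^*$ be the translate of $w'_P$ by $(0,T)$. Then $n_{w^*}=n_{w'_P}+T$, and $c(w^*)$ equals $c'_P$ on $D$.

\medskip\noindent\emph{Timing.}
Apply Lemma~\ref{lem:Mirror} to $w_P$ and $w^*$, with $H=4T$, $B=7T$ and $N_1=T/2$. The resulting context $x$ does not depend on $P$. Before reaching $g(P)$, the head crosses each edge $e$ in $[-B,B]$ exactly $T+n_{w'_P}(e)-n_{w_P}(e)$ times. The heavy wires it carries are those counted in $\eta(P)$ and those of the routine. So $M$ takes $P\sqcup x$ to a configuration that shows $g(P)$ on $D$ in exactly
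\[ 2BT+\eta(P)+(\kappa-\eta(P))+\sigma_1=2BT+\kappa+\sigma_1 \]
steps. We may increase $\kappa$ by up to $3$ and $\sigma_1$ by any multiple of $4$. Hence every time beyond a bound $O(T^3)$ is attained.
\end{proof}

\begin{proof}[Proof that $M$ is mixing of all finite orders]
Each $U_i$ contains a cylinder given by a pattern with a head. Extend these patterns to configurations that equal the background outside a finite interval and all have the same offset. Their diagrams $X_0,\dots,X_r$ are scatterings, with wires $w_i$ representing the configurations.

Between $X_{i-1}$ and $X_i$, insert a routine that turns the outgoing memory of the former into the incoming memory of the latter. Both memories are known, so it only needs to flip bits with $\alpha=1$, and it leaves no garbage. Let it also pause $\kappa_i\in\{0,1,2,3\}$ times. Glue the $2r+1$ scatterings along the column $0$, where they share only track $0$, and apply Lemma~\ref{lem:Mirror}. The run visits $U_0,\dots,U_r$ in turn. The $i$th gap is a constant plus $\kappa_i+\sigma_i$. So the gaps independently take all sufficiently large values.
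\end{proof}

\section{Modifications}\label{sec:Mod}

\subsection{Separating the two models}

\begin{proof}[Proof of Theorem~\ref{thm:Tape}]
Let $M'$ be like $M$, except that a heavy state $q$ is entered through two waiting states, $q^{\circ\circ}\to q^\circ\to q$. Consider the position of the head, plus $1$ if the state has the form $q^\circ$. Its parity changes at every step.

Take two different patterns with the head on cell $0$, in the same non-heavy state of direction $+1$. The head came from outside $D$, so neither pattern leads to the other. By the argument of Lemma~\ref{lem:Charge}, every context separates them. They cannot be sent to patterns of different parities in the same time. So $M'$ is not physically universal with a moving head.

With a moving tape, we are free to build the target with its head on cell $0$ or on cell $1$. In the definition of $\eta(P)$, count each heavy wire twice and adjust the last term to the new waiting states. The parity of $n_w(e)$ shows on which side of $e$ the head is. So the first term of $\eta(P)$ has the parity of the displacement of the head, and one of the two placements makes $\eta(P)$ even. Use that placement, take $\kappa$ even, and let the routine produce $(\kappa-\eta(P))/2$ heavy wires. The rest of the proof in Section~\ref{sec:PU} is unchanged, and gives the same polynomial time for all $P$.
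\end{proof}

\subsection{The binary alphabet and higher dimensions}

We store the line of $\bar M$ on a chain of blocks that winds through $\Z^d$. Like a front, the chain is recovered from the head outward, and the machine can bend it to reach the rest of the tape. Constants may now depend on $d$. A \emph{row} is a line of cells in direction $e_1$.

Replace $A$ by $\{0,1\}^a$ for a large $a$, with instructions $\sy{get}_i$ and $\sy{put}_i$ for all $0\leq i\leq a$. Let $\Sigma$ be the tape alphabet of $\bar M$, and let $\Delta=\{-1,0,1,2\}^d$. Then $|\Sigma\times\Delta|=2^n$ with $n=5a+1+2d$. Put $b=2n$. A \emph{block} consists of $b$ consecutive cells of a row, and its position is its first cell. Fix a bijection
\[ \{0,1\}^b\to\Sigma\times\Delta\times\{0,1\}^n, \]
which gives each block a \emph{symbol}, a \emph{step} and $n$ \emph{spare bits}. Call a symbol \emph{blank} if it is $0$ on all tracks. We require that the word $0^b$ has a blank symbol and step $0$, and that each word with a single $1$ has a blank symbol and step $e_1$. This is possible because $b\leq2^n$.

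A \emph{chain} is a sequence of blocks, one for each column $v$, at positions $y_v$ such that
\[ y_{v+1}-y_v=(b+1)e_1+\delta\quad\text{with }\delta\in\Delta. \]
We call $\delta$ the step of the edge, and $b+1+\delta_1$ its \emph{length}. The blocks occupy disjoint ranges of the first coordinate.

A state of the binary machine consists of a state of $\bar M$ and a step. Every binary configuration with a head then determines a chain. The head is at the position of a block, its state gives the step of the edge by which it arrived, and every block gives the step of its outer edge. The symbols of the blocks form a configuration of $\bar M$. The spare bits and the cells outside the blocks are the \emph{passive bits}. The \emph{environment} now consists of the signs, the chain and the passive bits. Conversely, these data determine the binary configuration.

The \emph{slab} of column $v$ is the set of cells whose first coordinate lies strictly between those of the blocks $v-1$ and $v+1$. A passive bit is \emph{visible} from $v$ if it is a spare bit of block $v$, or lies in the slab within $\ell^\infty$-distance $3$ of that block. We add three kinds of instructions, which act when $x_3=\sy c_\alpha$.
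\begin{itemize}
\item A \emph{look} adds to $\alpha$ a specified bit of one of the two adjacent steps, or the visible bit at a specified place relative to the block, if there is one.
\item A \emph{mark} adds $\alpha$ to such a visible bit.
\item A \emph{move} is specified by two pairs $(\delta,\delta')$ and $(\delta+e_i,\delta'-e_i)$ in $\Delta^2$. If $\alpha=1$, it applies their transposition to the steps of the left and right edges. This moves the block by $\pm e_i$. The passive bits that it runs over are put, in order, into the cells it vacates.
\end{itemize}
These are $O(b)=O(a)$ involutions, so $A$ has room for them when $a$ is large.

The machine $M_d$ performs the step of $\bar M$ with this enlarged rule, stores the steps according to the new position of the head, and jumps to the next block. It then waits, so that carrying a wire takes as many time units as the length of its edge, plus one if the wire is heavy. This is a reversible binary machine with a finite neighborhood.

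Label each post also by the part of the environment in the hyperplanes that meet its block. Label each wire also by its step and by the hyperplanes between its two blocks. Then a site changes only its own labels. So $M_d$ encodes the machine of a gate with infinite alphabets, and Section~\ref{sec:Sim} applies. Lemma~\ref{lem:Active} still holds, where a site that changes the environment counts as active. Lemmas~\ref{lem:Diffusion}--\ref{lem:Cursor} then hold with the same proofs, and routines may use the new instructions. In Lemma~\ref{lem:Mirror}, with step $0$ outside $[-B,B]$, all times spent there are multiplied by $b+1$.

\begin{lemma}\label{lem:Env}
Suppose that the chain has step $0$ outside the columns $[-\rho,\rho]$ and that $y_{-\rho}$ is known. Let $\mathcal B$ be a box of side $O(\rho)$ that contains the blocks of these columns. A routine of polynomial length can copy all steps in these columns and all passive bits in $\mathcal B$ to fresh columns, leaving the environment unchanged. Such a routine can also install any environment described in the memory that differs from the present one only in these columns and inside $\mathcal B$.
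\end{lemma}

\begin{proof}
A routine can run through all pairs of a column and a move or mark, performing each with $\alpha$ equal to a computed bit. It can also look at everything visible. By repeating this, it can follow any polynomial-time strategy of looks, marks and moves. In particular it can read the steps, which give the positions of the blocks.

Two chains that agree outside a finite range are connected by moves, by the usual argument for height functions. Let $\phi(v)$ and $\phi'(v)$ be the $i$th coordinates of $y_v-v(b+1)e_1$ in the two chains. Their increments lie in $[-1,2]$. If $\phi'-\phi$ has a positive maximum, choose a maximizer $v$ with the least $\phi(v)$. Then $\phi(v)$ can be raised by $1$. Otherwise the increment on its left would be $2$, or that on its right would be $-1$, and that neighbor would be a maximizer with smaller $\phi$. A negative minimum is handled symmetrically. Each block stays coordinatewise between its initial and final positions.

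Spare bits are always visible. To access a passive bit at a cell $p\in\mathcal B$ outside the blocks, let $v$ be the last column with $(y_v)_1\leq p_1$. Change the chain in the other coordinates until block $v$ is in the row of $p$. This needs only $O(\rho)$ columns on each side of $v$. Only block $v$ can run over $p$, and the bit is visible just before that happens. If it never happens, the bit is visible at the end. Look at it or mark it, and undo the moves, which returns every passive bit to its place.

This proves the first claim. For the second, move the chain to its new position, which disturbs nothing outside $\mathcal B$. Then correct the passive bits one at a time, and the signs with $\sy{put}_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Binary}]
Let the all-$0$ context separate $\A$. We follow Section~\ref{sec:PU} and describe every point where the proof changes.

\medskip\noindent\emph{The context.}
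Different inputs have different chains, so we first funnel them together. Define a context $x_0$ as follows. It is $0$ on the band $-2b\leq p_1<m+2b$. On each side of the band, every row continues with $2b$ periods of the word $0^b1$. A block there is blank. Its step is $e_1$ if it contains a $1$, and $0$ otherwise. So its phase changes by one in each column until it fits between two $1$s, after which the phase stays fixed.

For the next $m+2$ columns, every row holds blank blocks in this fixed phase, with steps that lead toward the row through the origin. A chain leaves the band with its other coordinates in $[-2,m+1]$, so it reaches that row. Beyond these \emph{funnels}, that row holds blank blocks with step $0$ and alternating signs. These play the role of the background, and they will hold the program and the mirrors. All other cells are $0$.

Let $c_P=P\sqcup x_0$. All the $c_P$ have the same blocks beyond the funnels. Number the columns so that the blocks on the left have the same numbers for all $P$, with the funnels in columns $O(m)$. The number of blocks in between depends on $P$. So on the right, the initial front is displaced from a reference position by a site $(s_P,o_P)$ of norm $O(m)$, instead of by $(0,o_P)$. Accordingly, we shift a program line of track $k$ that crosses on the right by $\lambda_k(s_P,o_P)$, which is even and $O(m)$. All gadgets tolerate this. The right mirrors are displaced in the same way, and the boundary column $B$ becomes $B+s_P$.

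\medskip\noindent\emph{The target.}
Extend $g(P)$ by $x_0$, adding a head just outside $D$ if there is none. Keep the blocks of its chain that contain the head or meet the range $0\leq p_1<m$, and give the block of the head the number $0$. Continue the chain on each side by writing $O(m)$ blank blocks. Steps can correct each coordinate by $\pm1$ per column, and signs can correct the height of the front. So we can choose them so that the chain and the front join those of $c_P$, with the same column numbers. This defines $c'_P$. It equals $g(P)$ on $D$, and it equals $c_P$ outside a box of side $O(m)$.

\medskip\noindent\emph{Computing.}
The scatterings $X_P$ and $X'_P$ change the environment only in a box $\mathcal B$ of side $O(m)$. By Lemma~\ref{lem:Env}, the routine can read the outgoing environment of $X_P$ there, and install the incoming environment of $X'_P$. The steps give the column number of a fixed block far to the right, hence $s_P$. The clock gives $o_P+s_P$. So the routine can recover $X_P$ as before.

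It then searches for a wire $u$ such that $n_u=n_{w_P}$ on two fixed edges just beyond the funnels, and such that the binary configuration of $u$ is $P'\sqcup x_0$ for some $P'\in\A$, up to the waiting phase. Only cells in $\mathcal B$ need to be checked. The wire $w_P$ qualifies.

For any wire that qualifies, $P\sqcup x_0$ and $P'\sqcup x_0$ are on the same orbit. Consider the run from the earlier one to the later one. The head never enters a block that initially misses the range $0\leq p_1<m$. Indeed, all blocks from there on are blank, so by Lemma~\ref{lem:Active} it would never turn back. The run therefore involves only cells in the band where $x_0$ is $0$. It is also a run in the all-$0$ context, so $P'=P$.

\medskip\noindent\emph{Timing.}
The number of edges between the columns $-B$ and $B+s_P$ depends on $P$. This is why a wire costs its length. For each end time, the lengths of the wires on these edges add up to the distance between the two boundary blocks, which does not depend on $P$. So the wires with end times in $(0,T]$ have a total length that does not depend on $P$.

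The wires actually carried on an edge $e$ are those with end times in $(n_{w_P}(e),T+n_{w'_P}(e)]$. This gives one signed correction near time $0$ and one near time $T$. They cancel on all but $O(m)$ edges, since elsewhere the fronts agree and the lengths are $b+1$. Their sum is $O(m^2)$ and can be computed from $X_P$ and $X'_P$. It replaces the first term of $\eta(P)$, and the last term now accounts for the waiting phases of $P$ and $g(P)$. The total time is then independent of $P$ and polynomial in $C(g)$. Letting $\kappa$ range over $4(b+1)$ consecutive values, we again attain all times beyond a polynomial bound.

\medskip\noindent\emph{Mixing.}
Extend the given patterns as we extended $g(P)$, so that their chains, fronts and passive bits agree outside a bounded region. The environments to be connected are known. So the moves and marks of Lemma~\ref{lem:Env} can be fixed in advance and performed with $\alpha=1$, leaving no garbage. The proof for $M$ now applies with $0\leq\kappa_i<4(b+1)$.
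\end{proof}

\section{Additional Information and Open Questions}

For the machine $M$, we can drop every hypothesis on $\A$ and describe exactly which functions can be implemented. By Theorem~\ref{thm:Main} applied to a single pattern, the head always leaves $D$. So the relation ``one leads to the other'' divides $\A$ into linearly ordered classes. Let $j(P)$ be the number of steps in which the first member of the class of $P$ leads to $P$.

\begin{corollary}
For any $\A$ and $g$, the following are equivalent for $M$.
\begin{enumerate}
\item The function $g$ can be implemented in some time.
\item The function $g$ can be implemented in every sufficiently large time.
\item For each class there is a configuration $y$ with a head such that $M^{j(P)}(y)|_D=g(P)$ for all $P$ in the class.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (1). If $x$ implements $g$ in time $t$ and $P_0$ is the first member of a class, then $y=M^t(P_0\sqcup x)$ satisfies (3).

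Assume (3). Widen $D$ by $\max_Pj(P)$ cells on each side to an interval $D'$, and pad the first members of the classes with $0$s. By Lemma~\ref{lem:Charge}, no padded pattern leads to another in $D'$. Apply Theorem~\ref{thm:Main} to them, with the targets $y|_{D'}$. The content of $D$ after $j(P)$ further steps depends only on the content of $D'$, so the resulting contexts implement $g$.
\end{proof}

We have not tried to make the machines small or the polynomials low. The machine $M$ has $2112$ states and $2^{26}$ symbols. The binary machines $M_d$ read many cells at once, and we have proved them universal only for sets of inputs that the all-$0$ context separates.

\begin{question}
Is there a one-dimensional physically universal Turing machine that is both classical and binary?
\end{question}

\begin{question}
Is there, in every dimension, a binary Turing machine that is physically universal from context-separable patterns?
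\end{question}

\begin{thebibliography}{99}

\bibitem{BoLe16}
B.~Bond and L.~Levine.
\newblock Abelian networks I. Foundations and examples.
\newblock {\em SIAM J. Discrete Math.}, 30(2):856--874, 2016.

\bibitem{CaOlTo17}
J.~Cassaigne, N.~Ollinger, and R.~Torres-Avil\'es.
\newblock A small minimal aperiodic reversible Turing machine.
\newblock {\em J. Comput. System Sci.}, 84:288--301, 2017.

\bibitem{GaOlTo15}
A.~Gajardo, N.~Ollinger, and R.~Torres-Avil\'es.
\newblock The transitivity problem of Turing machines.
\newblock In {\em Mathematical Foundations of Computer Science 2015}. Springer, 2015.

\bibitem{He65}
F.~C. Hennie.
\newblock One-tape, off-line Turing machine computations.
\newblock {\em Information and Control}, 8(6):553--578, 1965.

\bibitem{Ja10}
D.~Janzing.
\newblock Is there a physically universal cellular automaton or Hamiltonian?
\newblock arXiv:1009.1720, 2010.

\bibitem{Ku97}
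P.~K\r{u}rka.
\newblock On topological dynamics of Turing machines.
\newblock {\em Theoret. Comput. Sci.}, 174:203--216, 1997.

\bibitem{SaTo17}
V.~Salo and I.~T\"orm\"a.
\newblock A one-dimensional physically universal cellular automaton.
\newblock In {\em Unveiling Dynamics and Complexity}, LNCS 10307, pages 375--386. Springer, 2017.

\bibitem{SaTo23}
V.~Salo and I.~T\"orm\"a.
\newblock A physically universal Turing machine.
\newblock {\em J. Comput. System Sci.}, 132:16--44, 2023. arXiv:2003.10328.

\bibitem{Sc15}
L.~Schaeffer.
\newblock A physically universal cellular automaton.
\newblock In {\em Proceedings of ITCS 2015}, pages 237--246. ACM, 2015.

\bibitem{To22}
R.~Torres-Avil\'es.
\newblock Topological mixing notions on Turing machine dynamical systems.
\newblock {\em Information and Computation}, 285, 2022.

\end{thebibliography}

\end{document}
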